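\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{center}
{\Large\bf Non-Chiral Action Deformations and Boundary Conditions\\[3pt] in Higher Spin AdS$_3$/CFT$_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Holomorphic boundary conditions in higher spin Chern-Simons theory are expected to describe deformations of the CFT action. With sources of both chiralities, the deformed action has been known in closed form only for particular matter systems. We show that it exists for any classical theory with a pair of chiral algebras, and that the Ward identities fix it uniquely up to local field redefinitions, to all orders in the sources. For every Drinfeld-Sokolov algebra we give it in closed form, using finitely many auxiliary fields and a formula that is the same in all realizations. The formula converts canonical into holomorphic boundary conditions exactly, and it yields a field theory derivation of the energy found in the bulk. We also prove, for all Lie algebras and embeddings, an observed relation between $\Tr[a_{\bar z}^2]$ and the OPE. Finally, we show that at finite higher spin chemical potential the linearized $sl(N)$ Cauchy problem is well posed with canonical boundary conditions and ill posed with holomorphic ones.
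\end{abstract}

\tableofcontents

\section{Introduction}

Higher spin gravity in three dimensions is a rare holographic setting in which sources for irrelevant operators can be followed to all orders. The gauge sector in the bulk is a pair of Chern-Simons theories, the boundary currents generate two $\mathcal W$-algebras, and the sources are components of a flat connection at the boundary. Higher spin black holes \cite{GK} require such sources. To interpret them one must therefore know which deformation of the CFT a given boundary condition describes.

Two families of boundary conditions are in use. In the canonical family \cite{HPTT,CJS} the currents sit in the spatial component of the connection, and in the holomorphic family \cite{GK,dBJ1} they sit in a light-cone component. By comparing Ward identities, de Boer and Jottar \cite{dBJ} associated the two families with the deformations
\begin{align}
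H&=H_{\rm CFT}+\oint\big(\nu^\alpha Q_\alpha+\bar\nu^\alpha\bar Q_\alpha\big)\,,\label{Hdef}\\
I&=I_{\rm CFT}-\int\big(\mu^\alpha Q_\alpha+\bar\mu^\alpha\bar Q_\alpha\big)+\cdots\,,\label{Idef}
\end{align}
respectively. Here $Q_\alpha$ and $\bar Q_\alpha$ are the left and right currents. The first identification is explicit. The second is explicit only when $\bar\mu=0$, in which case a linear coupling suffices \cite{Hull1}. In general the dots stand for an infinite series, and \cite{dBJ} leaves its construction to be carried out separately in each model. The same work also asks for a field theory derivation of the bulk energy formula, for a direct map between \eqref{Hdef} and \eqref{Idef}, and for an analysis of the Cauchy problem.

The missing terms are an old subject in $\mathcal W$-gravity. They can be computed order by order with the Noether method \cite{Hull2}, and for free bosons they were summed with auxiliary fields by Schoutens, Sevrin and van Nieuwenhuizen \cite{SSvN}. The Hamiltonian construction of Mikovi\'c \cite{Mik} applies generally, but its Ward identities are those of \eqref{Hdef}. De Boer and Goeree \cite{dBG} obtained the covariant induced action from a WZW model coupled to Drinfeld-Sokolov gauge fields. For constant chiral sources, Dijkgraaf \cite{Dij} related Hamiltonian and action deformations through the double pole of the OPE. Ashok, Sengupta, Sudhakar and Watts \cite{ASSW} have recently proved that the same double pole governs the asymptotic modular transformation of a general chiral deformation by a zero mode. We know of no closed form for \eqref{Idef} that is independent of the matter system, and of no earlier uniqueness statement.

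In this article we complete the dictionary, allowing arbitrary spacetime-dependent sources of both chiralities. There are two main results.
\begin{enumerate}
\item[(i)] For any pair of classical chiral algebras, in any realization, there is a local action \eqref{Idef} with two decoupled copies of the holomorphic Ward identities. As a power series in the sources it is unique up to local field redefinitions, and it is equivalent to a Hamiltonian deformation by composite operators.
\item[(ii)] For every Drinfeld-Sokolov algebra this action has the closed form \eqref{main}-\eqref{K}. The closed form is linear in the sources, and it involves the matter fields only through $I_{\rm CFT}$ and the currents. Its Ward identities hold exactly at finite sources.
\end{enumerate}
The holomorphic boundary term and the bulk energy formula then follow from field theory.

As in \cite{dBJ}, the analysis is classical, which corresponds to leading order at large central charge. We take all fields to be bosonic.

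Section \ref{sec:can} sets up the Hamiltonian deformation and states our assumptions. Section \ref{sec:act} proves (i), and section \ref{sec:closed} proves (ii). In section \ref{sec:holo} we turn to Chern-Simons theory and discuss boundary terms, thermodynamics and the Cauchy problem. Section \ref{sec:disc} contains a discussion, and appendix \ref{app} proves the relation between $\Tr[a_{\bar z}^2]$ and the OPE.

\section{Hamiltonian deformations and the canonical Ward identities}\label{sec:can}

We work on the cylinder and write $\int=\int dt\,d\sigma$ and $\oint=\int d\sigma$. In the left-moving sector we use the constant vector fields
\begin{equation}
\partial_\sigma\,,\qquad \partial_v=\partial_t-\partial_\sigma\,,\qquad \partial_w=\partial_\sigma+\kappa\,\partial_v\,.
\end{equation}
The subscripts label directions rather than coordinates. For $\kappa=0$ the vector $\partial_w$ is spatial, and for $\kappa=\frac12$ it is the light-cone derivative $\frac12(\partial_t+\partial_\sigma)$. We keep $\kappa$ arbitrary. Every formula has a barred counterpart, obtained by $\sigma\to-\sigma$.

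The undeformed theory has fields $\phi=(X,P)$, brackets $\{P(\sigma),X(\sigma')\}=\delta(\sigma-\sigma')$, and a local action
\begin{equation}
I_0=\int P\,\partial_tX-\int dt\,H_0\,.
\end{equation}
The currents $Q_\alpha$ and $\bar Q_\alpha$ are functions of $\phi$ and finitely many of its $\sigma$-derivatives. Write $\la\epsilon,Q\ra=\epsilon^\alpha Q_\alpha$ and $\delta_\epsilon\phi=\{\oint\la\epsilon,Q\ra,\phi\}$. We assume that
\begin{equation}\label{assume}
\delta_\epsilon Q=\Theta_\sigma(Q)\,\epsilon\,,\qquad \delta_\epsilon\bar Q=0\,,\qquad \{H_0,Q\}=\partial_\sigma Q\,,
\end{equation}
and similarly in the barred sector.

The chiral algebra is encoded in $\Theta_\sigma(Q)$. This is a skew-adjoint matrix differential operator in $\partial_\sigma$, with coefficients polynomial in $Q$ and its $\sigma$-derivatives, which obeys the Jacobi identity. In other words, the currents generate a Poisson vertex algebra \cite{BDK}, possibly non-linear and centrally extended. Let $\dot\Theta[y]$ be the first variation of $\Theta(Q)$ under $\delta Q=y$. The Jacobi identity then reads
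\begin{equation}\label{jacobi}
\dot\Theta[\Theta\epsilon']\,\epsilon-\dot\Theta[\Theta\epsilon]\,\epsilon'=\Theta\,\beta(\epsilon,\epsilon')\,,\qquad
\beta(\epsilon,\epsilon')\equiv\frac{\delta}{\delta Q}\int\la\epsilon,\Theta\epsilon'\ra\,.
\end{equation}
This is an identity between differential polynomials. It therefore also holds for the operator $\Theta_w$, obtained by replacing every $\partial_\sigma$ with $\partial_w$.

Under $\delta_\epsilon$ the kinetic term changes by $\int\la\partial_t\epsilon,Q\ra$. By \eqref{assume}, $H_0$ changes by $\oint\la\partial_\sigma\epsilon,Q\ra$. Hence
\begin{equation}\label{noether}
\delta_\epsilon I_0=-\int\la\epsilon,\partial_vQ\ra\,.
\end{equation}
The action of the Hamiltonian deformation and its variation are then
\begin{equation}\label{Ican}
I_{\rm can}=I_0-\int\big(\la\nu,Q\ra+\la\bar\nu,\bar Q\ra\big)\,,\qquad
\delta_\epsilon I_{\rm can}=-\int\big\la\epsilon,\ \partial_vQ-\Theta_\sigma(Q)\nu\big\ra\,.
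\end{equation}
Thus $\partial_vQ-\Theta_\sigma(Q)\nu$ is a differential operator acting on the field equations. This is the canonical Ward identity of \cite{dBJ}.

\section{Action deformations and the holomorphic Ward identities}\label{sec:act}

Consider a local action $I[\phi;\mu,\bar\mu]$, given as a formal power series in the sources and their derivatives. Define
\begin{equation}
q=-\frac{\delta I}{\delta\mu}\,,\qquad \mathcal E=\frac{\delta I}{\delta\phi}\,,\qquad C=\partial_vq-\Theta_w(q)\,\mu\,.
\end{equation}
We call $I$ an \emph{action deformation} if two conditions hold.
\begin{enumerate}
\item[(a)] $I=I_0-\int(\la\mu,Q\ra+\la\bar\mu,\bar Q\ra)$ through first order in the sources, up to first order terms proportional to the undeformed field equations $\mathcal E_0$.
\item[(b)] $C=N\mathcal E$ and $\bar C=\bar N\mathcal E$, where $N$ and $\bar N$ are differential operators at each order in the sources.
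\end{enumerate}
For $\kappa=\frac12$, condition (b) imposes two copies of the holomorphic Ward identities. The definition covers second order Lagrangians quadratic in the velocities, since these are brought to first order form by adding a term quadratic in an auxiliary momentum.

Both conditions are preserved by local redefinitions $\phi\to\phi+O(\mu,\bar\mu)$. Indeed, such a redefinition changes $q$ by terms proportional to $\mathcal E$, and changes $\mathcal E$ by an invertible operator.

\subsection{Uniqueness}\label{sec:unique}

We now show that \emph{any two action deformations are related by a local field redefinition}. The proof uses standard properties of local functions \cite{BBH}. The equations $\mathcal E_0=0$ can be solved for $\partial_t\phi$, so a local function that vanishes on the undeformed shell is a differential operator acting on $\mathcal E_0$. Likewise, $\mathcal E=0$ can be solved for $\partial_t\phi$ order by order, for arbitrary sources. If a series vanishes on the deformed shell, its leading term therefore vanishes on the undeformed shell.

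Suppose that $I$ and $I'$ agree below order $n$ in the sources, and let $\Delta$ be the term of order $n$ in $I-I'$. We claim that
\begin{equation}\label{trivial}
\Delta=\int r\cdot\mathcal E_0\,,
\end{equation}
with $r$ local and of order $n$. For $n=1$ this is condition (a).

Let $n\geq2$. Then $\mathcal E-\mathcal E'$ and $\Theta_w(q)\mu-\Theta_w(q')\mu$ are both of order $n$. Subtracting the two Ward identities gives
\begin{equation}
\partial_v\frac{\delta\Delta}{\delta\mu}=(N'-N)\,\mathcal E+(\text{order }\geq n)\,.
\end{equation}
Let $F$ be the restriction of $\delta\Delta/\delta\mu$ to the undeformed shell. It follows that $\partial_vF=0$ for arbitrary sources.

Now $F$ is a homogeneous polynomial of degree $n-1\geq1$ in the independent variables $\partial_\sigma^i\partial_v^j\mu$ and $\partial_\sigma^i\partial_v^j\bar\mu$. If $F\neq0$, choose a variable $y$ on which it depends, with $j$ as large as possible. The variable $\partial_vy$ then occurs in $\partial_vF$ with coefficient $\partial F/\partial y\neq0$, which is a contradiction. So $F=0$. The same argument, with $\partial_t+\partial_\sigma$ in place of $\partial_v$, applies to $\delta\Delta/\delta\bar\mu$. Euler's identity
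\begin{equation}
n\Delta=\int\Big(\Big\la\mu,\frac{\delta\Delta}{\delta\mu}\Big\ra+\Big\la\bar\mu,\frac{\delta\Delta}{\delta\bar\mu}\Big\ra\Big)
\end{equation}
and an integration by parts now give \eqref{trivial}.

The redefinition $\phi\to\phi-r$ in $I$ removes $\Delta$ and leaves the lower orders unchanged. Induction on $n$ completes the proof.

\subsection{Existence for any chiral algebra}\label{sec:exist}

At $\kappa=0$ the action $I_{\rm can}$, with $\nu=\mu$, is an action deformation. We will transport it to other values of $\kappa$.

Let $x=t+\sigma$, so that $\partial_wx=1$ and $\partial_vx=0$. Abbreviate $\Theta=\Theta_w(q)$ and define
\begin{equation}
\Theta'\mu=\Theta(x\mu)-x\,\Theta\mu\,,\qquad G[\mu,q]=\frac12\int\la\mu,\Theta'\mu\ra\,.
\end{equation}
The operator $\Theta'$ is symmetric and does not depend explicitly on $x$. In OPE language, $\la\mu,\Theta'\mu\ra$ is the double pole of the deforming operator with itself. The variational derivatives of $G$ are
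\begin{equation}
G_\mu=\Theta'\mu\,,\qquad G_q=\beta(\mu,x\mu)\,.
\end{equation}
Consider the Hamilton-Jacobi equation
\begin{equation}\label{flow}
\partial_\kappa I=-G[\mu,q]-\bar G[\bar\mu,\bar q]\,,\qquad I\big|_{\kappa=0}=I_{\rm can}\,,
\end{equation}
with $q=-\delta I/\delta\mu$. It is a classical version of Dijkgraaf's equation \cite{Dij}, adapted to spacetime-dependent sources. The right-hand side at order $n$ involves only orders below $n$ of $I$. So \eqref{flow} has a unique solution, local at each order, and this solution satisfies (a). We now verify (b).

Let $\cD$ be the derivative along characteristics. It acts as $\partial_\kappa$ at fixed $\phi$, together with the variations $\cD\mu=-G_q$ and $\cD\bar\mu=-\bar G_{\bar q}$. Vary \eqref{flow} with respect to $\mu$ and $\phi$, and use the symmetry of the second variation of $I$. This gives
\begin{equation}
\cD q=G_\mu\,,\qquad \cD\mathcal E=0\,,
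\end{equation}
and therefore
\begin{equation}\label{DC}
\cD C=\Big(\partial_v(\Theta'\mu)-(\partial_\kappa\Theta)\mu\Big)+\Big(\Theta\,\beta(\mu,x\mu)-\dot\Theta[\Theta'\mu]\,\mu\Big)\,.
\end{equation}
Here $\partial_\kappa\Theta$ refers only to the $\kappa$-dependence of $\partial_w$. Since $[\partial_w,x\partial_v]=\partial_v=\partial_\kappa(\partial_w)$, we have
\begin{align}
(\partial_\kappa\Theta)\mu&=\dot\Theta[x\partial_vq]\,\mu+\Theta(x\partial_v\mu)-x\,\partial_v(\Theta\mu)\,,\\
\partial_v(\Theta'\mu)&=\dot\Theta[\partial_vq]\,(x\mu)+\Theta(x\partial_v\mu)-x\,\partial_v(\Theta\mu)\,.
\end{align}
The first bracket in \eqref{DC} is thus $\dot\Theta[\partial_vq](x\mu)-\dot\Theta[x\partial_vq]\mu$. By \eqref{jacobi} with $\epsilon=\mu$ and $\epsilon'=x\mu$, the second bracket is $\dot\Theta[x\Theta\mu]\mu-\dot\Theta[\Theta\mu](x\mu)$. Adding them, we find
\begin{equation}
\cD C=\dot\Theta[C]\,(x\mu)-\dot\Theta[xC]\,\mu\equiv BC\,.
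\end{equation}
The differential operator $B$ is free of explicit $x$.

Both $B$ and $\cD-\partial_\kappa$ raise the order in the sources. We can therefore solve $\cD N=BN$ order by order, starting at $\kappa=0$ from the operator provided by \eqref{Ican}. The difference $Y=C-N\mathcal E$ obeys $\cD Y=BY$ and vanishes at $\kappa=0$, so it vanishes at every order. The barred sector is identical. Thus \emph{the solution of \eqref{flow} is an action deformation for every $\kappa$}.

\subsection{Field redefinitions}

Equation \eqref{flow} does not mix the two sectors, so its solution has the form
\begin{equation}\label{hform}
I=I_0-\int h(Q;\mu)-\int\bar h(\bar Q;\bar\mu)\,,
\end{equation}
where at each order $h$ is polynomial in $Q$, $\mu$ and their derivatives.

Time derivatives of $Q$ can be removed from $h$. Writing $\partial_t=\partial_\sigma+\partial_v$, the terms of a given order in $I$ that contain $\partial_vQ$ take the form $\int\la r,\partial_vQ\ra$, with $r$ local in $Q$ and $\mu$. By \eqref{noether} they are cancelled by the redefinition $\exp\delta_\epsilon$ with $\epsilon=r$. By \eqref{assume} this redefinition preserves the form \eqref{hform}. Proceeding order by order, we conclude that \emph{every action deformation is equivalent to the deformation of $H_0$ by $\oint(h+\bar h)$, where $h$ and $\bar h$ are built from the currents and their spatial derivatives}. This establishes result (i).

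Uniqueness identifies \eqref{hform} with the earlier constructions wherever they apply, in particular with the linear chiral coupling \cite{Hull1} and the free boson action of \cite{SSvN}. It also answers, at the classical level, a question raised in \cite{dBJ} about the naive action with linear couplings of both chiralities. After a field redefinition the naive and the correct actions agree when $\mu=0$ and when $\bar\mu=0$. They therefore differ by finite local counterterms, each of which contains both $\mu$ and $\bar\mu$.

\section{A closed form for Drinfeld-Sokolov algebras}\label{sec:closed}

\subsection{Drinfeld-Sokolov pairs}\label{sec:DS}

Let $\mathfrak g$ be a reductive Lie algebra with non-degenerate invariant form $\la X,Y\ra=-k_{cs}\Tr[XY]$. Choose any embedding of $sl(2)$, with $[L_m,L_n]=(m-n)L_{m+n}$. Set
\begin{equation}
V=\ker\ad L_{-1}\,,\qquad U=\ker\ad L_1\,,\qquad V^\perp={\rm im}\,\ad L_{-1}\,.
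\end{equation}
Then $\mathfrak g=U\oplus V^\perp=V\oplus{\rm im}\,\ad L_1$. We denote by $\pi$ the projection onto $U$ along $V^\perp$. Currents take values in $V$, and sources in the dual space $U$. We grade $\mathfrak g$ by $-\ad L_0$, so that $L_m$ has degree $m$ and $V$ lies in degrees $\leq0$.

We will repeatedly use the following form of the Drinfeld-Sokolov recursion. Let $D=\ad L_1+Z$, where $Z$ is any differential operator that does not raise the degree. \emph{Given $\epsilon\in U$ and $s\in\mathfrak g$, the conditions}
\begin{equation}\label{lemma}
\pi b=\epsilon\,,\qquad Db-s\in V
\end{equation}
\emph{have a unique solution $b$, given by a differential operator acting on $(\epsilon,s)$.}

To see this, let $R:\mathfrak g\to V^\perp$ vanish on $V$ and invert $\ad L_1$ on ${\rm im}\,\ad L_1$. Then $R\,\ad L_1=1-\pi$, and \eqref{lemma} is equivalent to $b=\epsilon+Rs-RZb$. Since $R$ lowers the degree by one, $RZ$ is nilpotent, and
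\begin{equation}
b=(1+RZ)^{-1}(\epsilon+Rs)
\end{equation}
is a finite sum.

For $D=\partial+\ad(L_1+q)$ with $q\in V$, and $s=0$, we call the solution $\Lambda_\partial(q;\epsilon)$. The Poisson structure of the associated $\mathcal W$-algebra is \cite{DS,BTvD,CFPT}
\begin{equation}\label{ThetaDS}
\Theta_\partial(q)\,\epsilon=D\Lambda_\partial(q;\epsilon)\in V\,.
\end{equation}
From now on the theory is any realization of \eqref{assume} with this $\Theta$.

\subsection{The action and its symmetries}

Let $\kappa\neq0$. We introduce a $V$-valued field $q$ and a group-valued field $g$ homotopic to the identity, and write $\theta=g^{-1}dg$ and $\rho=dg\,g^{-1}$. Define
\begin{equation}\label{defs}
A_\sigma=L_1+Q(\phi)\,,\qquad a_w=L_1+q\,,\qquad a_\sigma=g^{-1}A_\sigma g+\theta_\sigma\,.
\end{equation}
The action is
\begin{equation}\label{main}
I_{\rm holo}=I_0[\phi]+K[g,q;Q]+\bar K[\bar g,\bar q;\bar Q]-\int\big(\la\mu,q\ra+\la\bar\mu,\bar q\ra\big)\,,
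\end{equation}
with
\begin{equation}\label{K}
K=\int\Big(\la A_\sigma,\rho_v\ra+\frac12\la\theta_\sigma,\theta_v\ra+\frac1{2\kappa}\la a_w-a_\sigma,\,a_w-a_\sigma\ra\Big)+\Gamma[g]\,.
\end{equation}
Here $\Gamma$ is the Wess-Zumino term, normalized by
\begin{equation}
\delta\Gamma=-\frac12\int\la\eta,[\theta_\sigma,\theta_v]\ra\,,\qquad \eta=g^{-1}\delta g\,.
\end{equation}
For $g=e^\xi$ it is a local functional of $\xi$. The first two terms of $K$, together with $\Gamma$, form a geometric action of Alekseev-Shatashvili type \cite{AS}. The idea of coupling a WZW field to two Drinfeld-Sokolov connections comes from \cite{dBG}, where they have opposite chiralities. In \eqref{K} they have the same chirality but are adapted to different directions, and one of them is made of matter fields.

To vary $K$, complete \eqref{defs} to a pair of gauge-equivalent connections by defining
\begin{equation}
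a_v=\frac{a_w-a_\sigma}{\kappa}\,,\qquad A_v=g\,a_v\,g^{-1}-\rho_v\,,
\end{equation}
so that $a=g^{-1}Ag+\theta$. We have $\delta\theta=d\eta+[\theta,\eta]$, $\delta\rho=g\,d\eta\,g^{-1}$ and $\partial_\sigma\theta_v-\partial_v\theta_\sigma=-[\theta_\sigma,\theta_v]$. It follows that $\frac12\int\la\theta_\sigma,\theta_v\ra+\Gamma$ varies by $\int\la\theta_\sigma,\partial_v\eta\ra$. The geometric action therefore varies by
\begin{equation}
\int\big(\la\delta Q,\rho_v\ra+\la a_\sigma,\partial_v\eta\ra\big)\,.
\end{equation}
The remaining term in $K$ varies by $\int\la a_v,\delta q-\delta a_\sigma\ra$, where $\delta a_\sigma=g^{-1}\delta Q\,g+\partial_\sigma\eta+[a_\sigma,\eta]$. Altogether
\begin{equation}\label{deltaK}
\delta K=\int\Big(\la\delta q,a_v\ra-\la\delta Q,A_v\ra+\la\eta,f\ra\Big)\,.
\end{equation}
The curvature $f$ can be written in either of two ways,
\begin{equation}
f=\partial_\sigma a_v-\partial_va_\sigma+[a_\sigma,a_v]=\partial_wa_v+[a_w,a_v]-\partial_vq\,.
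\end{equation}

The field equations can be read off from \eqref{deltaK}. The $q$ equation is $\pi a_v=\mu$, and the $g$ equation is $f=0$. The matter fields obey the equations of $I_{\rm can}$ with the field-dependent sources $\nu=\pi A_v$ and $\bar\nu=\pi\bar A_v$. By \eqref{lemma}, the first two equations are equivalent to
\begin{equation}\label{ward}
a_v=\Lambda_w(q;\mu)\,,\qquad \partial_vq=\Theta_w(q)\,\mu\,.
\end{equation}
\emph{The holomorphic Ward identities thus hold exactly, in both sectors, for arbitrary finite sources.}

There is also an off-shell version of this statement. Take $\eta=\Lambda_w(q;\epsilon)$ and $\delta q=\Theta_w(q)\epsilon$, with $\phi$ and the barred fields fixed. Inserting this into \eqref{deltaK}, the terms containing $a_v$ cancel after an integration by parts, and
\begin{equation}\label{offshell}
\delta I_{\rm holo}=-\int\big\la\epsilon,\ \partial_vq-\Theta_w(q)\mu\big\ra\,.
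\end{equation}

In addition, the action has a gauge symmetry that leaves the sources untouched:
\begin{equation}\label{gauge}
\delta\phi=\delta_\epsilon\phi\,,\qquad \delta g=-\Lambda g\,,\qquad \delta q=0\,,\qquad \Lambda=\Lambda_\sigma(Q;\epsilon)\,.
\end{equation}
Indeed, set $D=\partial_\sigma+\ad A_\sigma$. Then $\delta Q=D\Lambda$ and $gfg^{-1}=DA_v-\partial_vQ$. Equation \eqref{deltaK} gives $\delta K=\int\la\Lambda,\partial_vQ\ra=\int\la\epsilon,\partial_vQ\ra$, which cancels \eqref{noether}.

\subsection{Eliminating the auxiliary fields}\label{sec:elim}

It remains to show that \eqref{main} deforms the original theory, and does not add degrees of freedom to it at zero sources. Write $g=e^\xi$ and $q=Q+p$, and expand in $\xi$ and $p$. Under \eqref{gauge} we have $\pi\delta\xi=-\epsilon+O(\xi)$, so we may impose $\xi\in V^\perp$. This gauge condition is algebraic. The equation conjugate to $\pi\xi$ then follows from the other equations through the Noether identity of \eqref{gauge}.

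In this gauge $K$ has no term of order zero. Its linear term is $-\int\la\partial_vQ,\xi\ra$, which vanishes because $Q\in V$. Its quadratic term is
\begin{equation}
K_2=\int\Big(\frac12\la D\xi,\partial_v\xi\ra+\frac\kappa2\la b,b\ra\Big)\,,\qquad \kappa b=p-D\xi\,.
\end{equation}
We claim that the Hessian defined by $K_2$ has an inverse that is a differential operator.

First, apply \eqref{lemma} with $\epsilon=0$ and $s=-\kappa b$. This shows that the map $(\xi,p)\mapsto b$ has the local inverse
\begin{equation}
\xi=-\kappa\,\cR b\,,\qquad p=D\xi+\kappa b\,,\qquad \cR=\big(1+R(\partial_\sigma+\ad Q)\big)^{-1}R\,.
\end{equation}
Note that $\cR$ lowers the degree.

Next, the derivative of $K_2$ with respect to $p$ is $\pi b$. The derivative with respect to $\xi$ is defined modulo $V$. Using $D\xi=p-\kappa b$ and $\partial_vp\in V$, it equals
\begin{equation}
Db-\frac12\big(D\partial_v+\partial_vD\big)\xi\ \equiv\ \big(\partial_w+\ad(L_1+Q)\big)b-\frac\kappa2\,[\partial_vQ,\cR b]\pmod V\,.
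\end{equation}
The operator acting on $b$ is $\ad L_1$ plus terms that do not raise the degree. Inverting the Hessian is therefore another instance of \eqref{lemma}, and the claim follows.

Consequently the $(\xi,p)$ equations have a unique power series solution vanishing at $\mu=0$. It is local at every order, and is found without using the matter equations. Substituting it in \eqref{main} gives a local action
\begin{equation}
I_{\rm eff}=I_0-\int\big(\la\mu,Q\ra+\la\bar\mu,\bar Q\ra\big)+(\text{order}\geq2)\,,\qquad -\frac{\delta I_{\rm eff}}{\delta\mu}=q\,.
\end{equation}
This action satisfies (a), and by \eqref{offshell} it satisfies (b). By section \ref{sec:unique}, \emph{the action \eqref{main} is a closed form of the unique action deformation}. This establishes result (ii).

As a check, differentiating \eqref{main} gives $\partial_\kappa I_{\rm holo}=-\frac12\int\la a_v,a_v\ra$ plus the barred term. By \eqref{ward} and appendix \ref{app}, this agrees on shell with the flow \eqref{flow}, which was obtained independently.

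\section{Holography}\label{sec:holo}

\subsection{Boundary conditions and variational principle}

On shell, $A$ is a flat connection with canonical boundary conditions, $A_\sigma=L_1+Q$ and $\pi A_v=\nu$. The connection $a$ is flat with holomorphic boundary conditions, $a_w=L_1+q$ and $\pi a_v=\mu$. Gauge transformations between these two forms were studied in \cite{CS,CJS}. In \eqref{main} the transformation has become a field, and we now show that its action accounts for the difference between the boundary terms.

Normalize the Chern-Simons action $S[A]$ so that on flat connections $\delta S=\frac12\int(\la A_v,\delta A_\sigma\ra-\la A_\sigma,\delta A_v\ra)$. The two bulk actions of \cite{dBJ1,dBJ} are then, up to overall normalization,
\begin{equation}
S_{\rm can}=S[A]-\int\big\la\tfrac12A_\sigma-L_1,A_v\big\ra\,,\qquad
S_{\rm holo}=S[a]-\int\big\la\tfrac12a_w-L_1,a_v\big\ra\,.
\end{equation}
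They obey $\delta S_{\rm can}=-\int\la Q,\delta\nu\ra$ and $\delta S_{\rm holo}=-\int\la q,\delta\mu\ra$. With $g$ extended into the bulk, the standard gauge transformation law is
\begin{equation}
S[a]-S[A]=\frac12\int\big(\la A_\sigma,\rho_v\ra-\la A_v,\rho_\sigma\ra\big)+\Gamma[g]\,.
\end{equation}
Combine this with $\la a_w,a_v\ra=\kappa\la a_v,a_v\ra+\la A_\sigma+\rho_\sigma,A_v+\rho_v\ra$ to obtain
\begin{equation}
K=S[a]-S[A]+\frac12\int\big(\la a_w,a_v\ra-\la A_\sigma,A_v\ra\big)\,.
\end{equation}
Equivalently, $S_{\rm holo}-S_{\rm can}=K-\int\la\mu,q\ra+\int\la\nu,Q\ra$. Comparing with \eqref{Ican} and \eqref{main}, we find on every solution
\begin{equation}\label{dictionary}
I_{\rm holo}-\big(S_{\rm holo}+\bar S_{\rm holo}\big)=I_{\rm can}-\big(S_{\rm can}+\bar S_{\rm can}\big)\,.
\end{equation}
Whenever Chern-Simons theory with canonical boundary conditions computes the on-shell action of the Hamiltonian deformation, the holomorphic theory computes that of the action deformation. This holds at finite sources of both chiralities, and for any filling of the boundary over which $g$ and $\bar g$ extend.

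\subsection{Energy and thermodynamics}

Now take the sources to be constant. Assume that $T=\frac12\la A_\sigma,A_\sigma\ra$ and $\bar T$ make up the full stress tensor, so that the undeformed energy and momentum are $\oint(T\pm\bar T)$.

The action \eqref{main} is of first order in time derivatives, so its Hamiltonian $H$ and momentum $J$ can be read off directly. The Wess-Zumino term contributes to neither. Using $\frac12\la a_\sigma,a_\sigma\ra=T+\la A_\sigma,\rho_\sigma\ra+\frac12\la\theta_\sigma,\theta_\sigma\ra$, we get
\begin{align}
H&=\oint\Big(\frac12\la a_\sigma,a_\sigma\ra-\frac\kappa2\la a_v,a_v\ra+\la\mu,q\ra\Big)+\text{barred}\,,\\
J&=\oint\frac12\la a_\sigma,a_\sigma\ra-\text{barred}\,.
\end{align}
The thermodynamic variables of \cite{dBJ} are the periods of the torus and the products of the inverse temperature with $\mu$ and $\bar\mu$. Varying the time period with these products fixed removes the terms $\la\mu,q\ra$ and $\la\bar\mu,\bar q\ra$ from $H$. Call the remaining density $E+\bar E$, and call the momentum density $E-\bar E$. For $\kappa=\frac12$ the usual complex components are $a_z=a_w$ and $a_{\bar z}=-\frac12a_v$, so that $a_\sigma=a_z+a_{\bar z}$. Therefore
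\begin{equation}
E=-\frac{k_{cs}}2\Tr\big[a_z^2+2a_za_{\bar z}-\bar a_z^2\big]\,,\qquad
\bar E=-\frac{k_{cs}}2\Tr\big[\bar a_{\bar z}^2+2\bar a_{\bar z}\bar a_z-a_{\bar z}^2\big]\,.
\end{equation}
These are the energies obtained from the bulk in \cite{dBJ1}, including the terms that mix the chiralities. Here they are Noether charges of the two-dimensional theory, in any realization.

The closed form also sums the composite operators in \eqref{hform}. On constant configurations the geometric action vanishes, and the density $h$ of $I_{\rm eff}$ is the algebraic function
\begin{equation}
h(Q;\mu)=\mathop{\rm ext}_{g,\,q}\Big[\la\mu,q\ra-\frac1{2\kappa}\big\la L_1+q-g^{-1}A_\sigma g,\ L_1+q-g^{-1}A_\sigma g\big\ra\Big]\,,
\end{equation}
on the branch through $g=1$, $q=Q$. It is an invariant function of $A_\sigma$ with gradient $\nabla h=A_v$, so it obeys $\partial_\kappa h=\frac12\la\nabla h,\nabla h\ra$.

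For $\mathcal W_3$, normalize $W$ as in section 2 of \cite{dBJ}. Then $\la\nabla T,\nabla T\ra=2T$, $\la\nabla T,\nabla W\ra=3W$ and $\la\nabla W,\nabla W\ra=-64T^2/c$. A spin-2 source gives $h=\mu_2T/(1-\kappa\mu_2)$, in agreement with \cite{Dij}. A spin-3 source gives
\begin{equation}
h=\mu_3W-\frac{32\kappa}{c}\,\mu_3^2\,T^2-\frac{96\kappa^2}{c}\,\mu_3^3\,TW+O(\mu_3^4)\,.
\end{equation}
The map between the two types of deformation thus involves products of currents, as anticipated in \cite{dBJ}.

\subsection{The Cauchy problem}\label{sec:cauchy}

The elimination in section \ref{sec:elim} is an expansion in the sources. At finite sources \eqref{ward} is of higher order in time derivatives and needs more initial data, as was observed for $\mathcal W_3$ in \cite{CS}. We now determine whether its evolution is well posed.

Take the principal embedding in $sl(N,\mathbb R)$, real $\kappa$, and constant real sources. Suppose that the highest spin with a non-zero source is $s_0\geq3$. Any constant $q$ is then a solution, because $\Lambda(q;\mu)$ is the gradient of an invariant polynomial and commutes with $L_1+q$. The linearized equation is
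\begin{equation}
\partial_v\,\delta q=M(\partial_w)\,\delta q\,,\qquad M(\partial)\,y=\dot\Theta[y]\,\mu\,.
\end{equation}
Since $\Theta\mu=0$ on the background, \eqref{jacobi} with $\epsilon=\mu$ gives $M\Theta+\Theta M^\dagger=0$. For real $p$, and with $*$ denoting the conjugate transpose, this says
\begin{equation}\label{skew}
M(ip)\,\Theta(ip)+\Theta(ip)\,M(ip)^*=0\,.
\end{equation}

\emph{The Hermitian matrix $i\Theta(ip)$ is definite for large $|p|$.} To see this, first set $q=0$ and choose a basis with $L_{-1}=-L_1^T$. The space $U$ is spanned by the matrix powers $L_1^j$, with $j=s-1=1,\dots,N-1$. Since $(\ad L_1)^{2j}L_{-1}^j=(2j)!\,L_1^j$, the recursion gives
\begin{equation}
\Theta(\epsilon L_1^j)=\frac{\partial^{2j+1}\epsilon}{(2j)!}\,L_{-1}^j\,.
\end{equation}
Hence $i\Theta(ip)$ is diagonal, with entries $k_{cs}\,p^{2j+1}\,\Tr[L_1^j(L_1^j)^T]/(2j)!$, which all have the same sign. For $q\neq0$, dimensional analysis shows that the corrections are of relative order $1/p$ after rescaling the spin-$s$ component by $p^s$.

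For canonical boundary conditions, $\kappa=0$, equation \eqref{skew} shows that $\delta q_n^*\,(i\Theta(in))^{-1}\delta q_n$ is conserved for each Fourier mode with $|n|$ large. Its absolute value is uniformly equivalent to $\sum_s|n|^{1-2s}|\delta q_{s,n}|^2$. Only finitely many modes remain, so \emph{the linearized canonical problem is well posed in Sobolev spaces}.

Now let $\kappa\neq0$, and put $r=s_0-1\geq2$. By dimensional analysis, $M(\lambda)$ is conjugate through ${\rm diag}(\lambda^s)$ to $\lambda^r(M_\infty+O(1/\lambda))$. Here $M_\infty$ is $M(1)$ evaluated at $q=0$ with only the spin-$s_0$ source switched on. By \eqref{skew} and definiteness, $M_\infty$ is diagonalizable. It is non-zero, because the stress tensor equation contains $(s_0-1)\mu_{s_0}\partial_wq_{s_0}$. It therefore has an eigenvalue $m\neq0$.

On a mode $e^{\omega t+in\sigma}$, the derivative $\partial_w$ takes the value $\lambda=in+\kappa(\omega-in)$, so ${\rm Re}\,\omega={\rm Re}\,\lambda/\kappa$. The dispersion relation is
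\begin{equation}
\det\Big(\frac{\lambda-in}{\kappa}-M(\lambda)\Big)=0\,.
\end{equation}
Set $\lambda=|n|^{1/r}\zeta$ and divide the matrix by $|n|$. As $n\to\pm\infty$, the determinant converges to $\det(\mp i/\kappa-\zeta^rM_\infty)$, locally uniformly for $\zeta\neq0$. Taking both signs together, the zeros of these limits include the $2r\geq4$ equally spaced solutions of $\zeta^{2r}=-(\kappa m)^{-2}$. One of them, $\zeta_0$, has ${\rm Re}\,\zeta_0/\kappa>0$. By Hurwitz's theorem there are then modes with
\begin{equation}
{\rm Re}\,\omega\ \sim\ \frac{{\rm Re}\,\zeta_0}{\kappa}\,|n|^{1/(s_0-1)}\ \longrightarrow\ +\infty\,.
\end{equation}
No estimate with a finite loss of derivatives can hold, so \emph{the holomorphic problem is ill posed in the sense of Hadamard}. The possibility raised in \cite{dBJ} was that such a failure might come from combining the two chiralities. In fact the two sets of Ward identities decouple, and one higher spin source is enough. The growth rate scales as $|n/\mu_{s_0}|^{1/(s_0-1)}$, so these modes are invisible in the expansion in the sources.

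\section{Discussion}\label{sec:disc}

The dictionary of \cite{dBJ} was based on matching Ward identities. Section \ref{sec:unique} shows that no other input is needed, since the Ward identities determine the deformed action up to a change of variables. Sections \ref{sec:exist} and \ref{sec:closed} supply that action. For Drinfeld-Sokolov algebras the model-dependent auxiliary fields of earlier work are replaced by one functional $K$, fixed by $\mathfrak g$, the level and the embedding. In the bulk, $K$ is the generating function that takes canonical boundary conditions to holomorphic ones.

Our results also delimit the sense in which the two families of boundary conditions are equivalent. To all orders in the sources, an action deformation is a Hamiltonian deformation on the original phase space, with composite operators included. At finite sources the action \eqref{main} and the identity \eqref{dictionary} remain exact. The holomorphic equations then have additional modes, however, and for real higher spin sources in $sl(N,\mathbb R)$ these spoil Lorentzian evolution.

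We have not addressed the convergence of the expansion in the sources, or the question of which saddle dominates. We have also not treated quantum corrections. At finite central charge the gauge fixing of \eqref{gauge} will require ghosts, and presumably a shift in the level of $K$. It would be interesting to see whether the resulting path integral sums the series of \cite{ASSW}.

\appendix

\section{$\Tr[a_{\bar z}^2]$ and the OPE}\label{app}

Let $\Lambda=\Lambda_\partial(q;\mu)$ be the component of a flat Drinfeld-Sokolov pair that carries the sources. It is called $a_{\bar z}$ in appendix D of \cite{dBJ}. Let $\Delta L=\la\mu,q\ra$. Explicit computation for $sl(2)$, $sl(3)$ and $sl(4)$ led the authors of that work to the relation
\begin{equation}\label{curious}
-k_{cs}\Tr[\Lambda^2]={\rm Res}_{z\to z'}\big[(z-z')\,\Delta L(z)\,\Delta L(z')\big]+\partial^2\mathcal P\,,
\end{equation}
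with $\mathcal P$ determined separately in each case. We prove \eqref{curious} for all $\mathfrak g$ and all embeddings, with
\begin{equation}\label{P}
\mathcal P=-\frac{k_{cs}}2\Tr\big[\Lambda'^{\,2}\big]\,,\qquad \Lambda'\equiv\Lambda_\partial(q;z\mu)-z\,\Lambda_\partial(q;\mu)\,.
\end{equation}
The field $\Lambda'$ is a differential polynomial with no explicit $z$-dependence.

The OPE and the Poisson structure are related by $(\Theta\epsilon)(z')={\rm Res}_{z\to z'}\la\epsilon,q\ra(z)\,q(z')$. The residue in \eqref{curious} is therefore $\la\mu,\Theta'\mu\ra$. With $D=\partial+\ad(L_1+q)$, the definitions give
\begin{equation}
\Lambda'\in V^\perp\,,\qquad D\Lambda\in V\,,\qquad \Theta'\mu=\Lambda+D\Lambda'\in V\,.
\end{equation}
Since $\Lambda-\mu\in V^\perp$ and $\la D\Lambda,\Lambda'\ra=0$, we obtain
\begin{equation}
\la\mu,\Theta'\mu\ra=\la\Lambda,\Lambda+D\Lambda'\ra=\la\Lambda,\Lambda\ra+\partial\la\Lambda,\Lambda'\ra\,.
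\end{equation}
Pairing $\Theta'\mu\in V$ with $\Lambda'\in V^\perp$ gives
\begin{equation}
0=\la\Lambda',\Lambda\ra+\frac12\,\partial\la\Lambda',\Lambda'\ra\,.
\end{equation}
Eliminating $\la\Lambda,\Lambda'\ra$ between the last two equations proves \eqref{curious} and \eqref{P}.

For $sl(2)$ one has $\Lambda'=-\mu_2L_0+\partial\mu_2\,L_{-1}$. With $c=12k_{cs}\Tr[L_0^2]$ this gives $\mathcal P=-c\mu_2^2/24$. For $sl(3)$, inserting the connection of appendix D of \cite{dBJ} into \eqref{P} gives
\begin{equation}
\mathcal P=-\frac c{24}\mu_2^2-\frac16T\mu_3^2+\frac c{180}(\partial\mu_3)^2-\frac c{120}\mu_3\,\partial^2\mu_3\,.
\end{equation}
Both expressions agree with those found there.

\end{document}
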